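\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}[1]{\mathbb I\{#1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\egft}{\mathrm{EGFT}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\pth}{\operatorname{path}}
\newcommand{\chain}{\operatorname{chain}}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}

\title{Feature-Based Online Bilateral Trade\\ with One Bit and No Subsidies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

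\begin{abstract}
In feature-based online bilateral trade, a learner observes $d$ features and posts one price to a seller and one to a buyer. Their valuations are linear in the features, up to noise of unknown distribution. The optimal regret $\tO(T^{2/3})$ was known to be attainable when the learner sees the two answers separately. For a learner who only sees whether the trade happened, the known guarantees were of order $T^{3/4}$ or worse, and required subsidizing some trades. We show that neither the larger regret nor the subsidies are needed. First, we obtain regret $\tO((dT)^{2/3})$ from one bit per round, against adaptive features, without ever paying the seller more than the buyer is charged. Then, we determine the trade-off between feedback and budget balance: if the learner may retain a total amount of at most $B$, the minimax one-bit regret in fixed dimension is $\widetilde\Theta(T^{2/3}+T/\sqrt B)$. Finally, the same method gives regret $\tO((dT)^{2/3})$ for profit, and the optimal rate $T^{3/4}$ for correlated noise.
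\end{abstract}

\section{Introduction}

A seller and a buyer with private valuations wish to exchange a good, and an intermediary must choose the terms \cite{MS}. In the online problem of Cesa-Bianchi et al.\ \cite{CB}, each round $t$ brings a new seller with valuation $s_t$ and a new buyer with valuation $b_t$. The learner offers $p_t$ to the seller and asks $q_t$ from the buyer. The outcome and the \emph{gain from trade} are
\[
Z_t=\ind{s_t\le p_t}\,\ind{q_t\le b_t},\qquad \mathrm{GFT}_t=(b_t-s_t)Z_t .
\]
With \emph{two-bit feedback} the learner sees both factors of $Z_t$. With \emph{one-bit feedback} it sees only their product.

Gaucher et al.\ \cite{G} let the valuations depend on an observed feature vector $x_t\in\R^d$, through unknown linear functions and additive noise of unknown distribution. With two bits they obtain the optimal regret $\tO(T^{2/3})$ while posting $p_t=q_t$. With one bit, they isolate an agent by offering the other one a price that cannot be refused. These rounds lose money, which has to be collected beforehand. The resulting regret is $\tO(T^{7/8})$, or $\tO(T^{3/4})$ if the market is sufficiently active. They interpret this as a trade-off between the quality of the feedback and the strictness of budget balance.

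This leaves two questions. Can one learn from a single bit if no trade may be subsidized? And how much budget balance must be given up in exchange for the second bit? We answer both.

\subsection{Our contributions}

We call $\sum_t|q_t-p_t|Z_t$ the \emph{imbalance} of the learner. Table~\ref{tab} summarizes the state of the noisy model.

\begin{itemize}
\item First, we give a one-bit algorithm that always posts $p_t\le q_t$ and has regret $\tO((dT)^{2/3})$ (Theorem~\ref{thm:upper}). This is the two-bit bound of \cite{G}. It needs no assumption on market activity, and the features may be adaptive. To our knowledge, no regret bound was known for this model under one-bit feedback and per-round budget balance.
\item Second, we show that imbalance at most $B$ allows regret $\tO((dT)^{2/3}+dT/\sqrt B)$, and that $\Omega(T^{2/3}+T/\sqrt B)$ is unavoidable (Theorems~\ref{thm:upper} and~\ref{thm:lower}). Thus, to replace the second bit, an imbalance of order $T^{2/3}$ is necessary and sufficient up to logarithms, and none of it has to be a subsidy. The lower bound holds without features, and for $B\le cT^{2/3}$ it also holds when subsidies are allowed.
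\item Finally, still with one bit and $p_t\le q_t$, we obtain regret $\tO((dT)^{2/3})$ for profit, and $\tO(T^{3/4}+(dT)^{2/3})$ for gain from trade with correlated noise (Theorem~\ref{thm:ext}).
\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Feedback & Budget constraint & Regret (fixed $d$) & Source\\
\midrule
two bits & $p_t=q_t$ & $\widetilde\Theta(T^{2/3})$ & \cite{G,CB}\\
one bit & $p_t=q_t$ & $\Theta(T)$ & \cite{CB}\\
one bit & no overall deficit & $\tO(T^{7/8})$; $\tO(T^{3/4})$ if active & \cite{G}\\
one bit & $p_t\le q_t$ & $\widetilde\Theta(T^{2/3})$ & this paper\\
one bit & $p_t\le q_t$, imbalance $\le B$ & $\widetilde\Theta(T^{2/3}+T/\sqrt B)$ & this paper\\
\bottomrule
\end{tabular}
\caption{Linear valuations with independent noise of bounded density.}\label{tab}
\end{table}

These results concern regret rather than computation. The algorithm runs in time $T^{O(d)}$, which is polynomial only for fixed $d$.

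\subsection{Related works}

\xhdr{Online bilateral trade.} Without features, \cite{CB} establishes the two-bit rate $T^{2/3}$ for independent valuations with bounded densities. For one bit, it proves linear regret when $p_t=q_t$ and gives $\tO(T^{3/4})$ when $p_t\le q_t$. Bernasconi et al.\ \cite{BCCF} introduce global budget balance, which only forbids an overall deficit. Under that constraint, Chen et al.\ \cite{CJLZ} prove the one-bit rates $\widetilde\Theta(T^{2/3})$ for independent valuations and $\widetilde\Theta(T^{3/4})$ for correlated ones. Lunghi et al.\ \cite{LCM} trade regret against an overall deficit for adversarial valuations. Our parameter $B$ measures something different, namely the distance from $p_t=q_t$.

\xhdr{Contextual bilateral trade.} The work following \cite{G} on one bit and per-round budget balance concerns noiseless valuations. For linear valuations, Cosson et al.\ \cite{C1,C2} study gain from trade and profit, and reach the optimal regret $O(\sqrt d)$ for the former. Noisy models, and the trade-off between budget and regret under one-bit feedback, are the two future directions listed in \cite{C1}. Coccia et al.\ \cite{CBC} consider Lipschitz valuations.

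\xhdr{Techniques.} From \cite{G} we keep the plan of exploring at unfamiliar features and pooling observations across features. Their estimators need the individual answers, so we replace all of them. Our location parameters are inspired by censored regression quantiles \cite{Pow}, and our tests by multicalibration \cite{HKRR}. Exploration is counted as in the eluder dimension argument \cite{RV}. The idea of writing a c.d.f.\ as a product of ratios over dyadic scales comes from the fractal elimination of \cite{CJLZ}, where the prices to be compared are the same in all rounds. Here they change with the features and are known only approximately.

\section{Preliminaries}

\xhdr{Notations.} We write $[k]=\{1,\dots,k\}$ and $\tilde x=(x,1)$. Conditional expectation given the past and $x_t$ is $\E_t$. The symbols $\lesssim$ and $\tO$ hide absolute constants and powers of $\log T$. In bounds on regret and on estimation errors they also hide a factor $L$, defined below. We assume that $T$ exceeds an absolute constant. The letters $C$ and $c$ denote absolute constants, and $C_0$ is a sufficiently large one.

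\xhdr{Valuations.} At round $t$ an adversary, who may use the past, reveals $x_t$. The valuations are
\[
s_t=x_t^\top\theta^s+\xi^s_t,\qquad b_t=x_t^\top\theta^b+\xi^b_t .
\]
The pairs $(\xi^s_t,\xi^b_t)$ are i.i.d., and each is independent of the past and of $x_t$. The learner knows $T$, but neither the parameters nor the noise distribution.

\begin{assumption}\label{a1}
The vectors $x_t,\theta^s,\theta^b$ have norm at most $1$, the valuations lie in $[0,1]$ almost surely, and $\xi^s_t,\xi^b_t$ have densities bounded by $L$.
\end{assumption}
\begin{assumption}\label{a2}
The variables $\xi^s_t$ and $\xi^b_t$ are independent.
\end{assumption}

The noisy model of \cite{G} satisfies both assumptions after an affine change of units. Note that $L\ge1$ and $\xi^s_t,\xi^b_t\in[-1,2]$.

\xhdr{Feedback and budget.} The learner observes only $Z_t$. It is \emph{weakly budget balanced} if $p_t\le q_t$ in all rounds. Clipping prices to $[0,1]$ almost surely changes no outcome, preserves $p_t\le q_t$, and does not increase the imbalance. We may therefore use real prices in algorithms and prices in $[0,1]$ in lower bounds.

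\xhdr{Regret.} Let $\egft_t(p,q)=\E_t[(b_t-s_t)\ind{s_t\le p,\,q\le b_t}]$, and
\[
R_T=\E\sum_{t=1}^T\Big(\max_{p\le q}\egft_t(p,q)-\egft_t(p_t,q_t)\Big).
\]
The function $\egft_t$ is $L$-Lipschitz in each price. The maximum is attained with $p=q$ and is at most $W_t:=\E_t[(b_t-s_t)^+]$. Writing $b_t-s_t=(p-s_t)+(b_t-p)$ gives the decomposition of \cite{CB}:
\begin{equation}\label{eq:dec}
\egft_t(p,p)=\int_{-\infty}^p\P_t(s_t\le u,\,p\le b_t)\,du+\int_p^\infty\P_t(s_t\le p,\,v\le b_t)\,dv .
\end{equation}

In the next two sections the accuracy $\eps\in[T^{-1/3},1/2]$ is a fixed power of two.

\section{Locating the valuations from trades alone}\label{sec:loc}

When $p_t\le q_t$, the buyer's refusals hide the upper part of the seller's distribution, and conversely. The hidden part changes with $x_t$, so we cannot estimate mean valuations as in \cite{G}. We locate the valuations only up to additive constants. A pair of \emph{base prices} $P_t,Q_t\in\eps\mathbb Z$ is \emph{accurate for offsets} $(o^s,o^b)$ if
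\begin{equation}\label{eq:acc}
|P_t-x_t^\top\theta^s-o^s|\le\eps,\quad |Q_t-x_t^\top\theta^b-o^b|\le\eps,\quad P_t\le-1,\quad 2\le Q_t\le P_t+128 .
\end{equation}
This section does not use Assumption~\ref{a2}.

\subsection{Building blocks: frames}

Let $n=\lceil\log_2T\rceil$ and $\rho=1/(20n)$. In an \emph{exploration round} we draw a scale $\ell_t$ uniformly from $\{2^{-1},\dots,2^{-n}\}$, a spread $z_t$ uniformly from $[0,2\ell_t]$, and $p_t$ uniformly from $[0,1]$. We post $(p_t,p_t+z_t)$. Both the regret and the trade probability of such a round are at most $W_t$.

A \emph{frame} consists of a scale $\ell$ and a level $\tau=(1-\rho)^k/(2n)$, where $k\ge0$ is an integer and $\tau\ge1/(3n^2T)$. There are $O(n^3)$ frames. Given a frame and $z\in[0,\ell]$, we count trades in a window of spreads:
\[
Y_t(z)=Z_t\,\ind{\ell_t=\ell,\ z\le z_t\le z+\ell}.
\]
Consider the position of the window at which the trade rate equals $\tau$, and the mean price of the trades in that window. Both are affine in the features, whatever the noise distribution.

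\begin{lemma}\label{lem:frame}
For each frame there are constants $y_0\in[-3,5]$ and $\bar u\in[-1,7]$, and a nondecreasing $1$-Lipschitz function $\phi$, with
\begin{equation}\label{eq:growth}
\phi(0)=\tau,\qquad |\phi(r)-\tau|\ge\tau\min\{|r|,1\}/9\quad\text{for all }r,
\end{equation}
such that the following holds for $z^*(x)=x^\top(\theta^b-\theta^s)-y_0$ and $c^*(x)=x^\top\theta^s+\bar u$. In an exploration round, for all $z\in[0,\ell]$ and $|c|\le12$,
\begin{equation}\label{eq:mom}
\E_tY_t(z)=\phi(z^*(x_t)-z),\qquad
\big|\E_t[Y_t(z)(p_t-c)]-\tau(c^*(x_t)-c)\big|\le20\,|\E_tY_t(z)-\tau| .
\end{equation}
Moreover, if $W_t\ge2/T$, then some frame satisfies
\begin{equation}\label{eq:cover}
\tau\ge W_t/(5n^2),\qquad \phi(z^*(x_t))\ge(1+2\rho)\tau,\qquad\phi(z^*(x_t)-\ell)\le(1-2\rho)\tau .
\end{equation}
\end{lemma}

\subsection{Testing candidates}

The value $z^*(x_t)$ may fall outside the observable range $[0,\ell]$, and we do not know when it does. We handle this with one-sided tests.

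Let $\kappa=T^{-2}$ and $\beta=C_0d\log T$. Fix a minimal $(\kappa/4)$-net of the ball of radius $8$ in $\R^{d+1}$. Let $\mathcal A$ consist of the functions $x\mapsto w^\top\tilde x$, with $w$ in the net and values rounded to the nearest multiple of $\kappa$. These functions are bounded by $12$. A \emph{candidate} is a pair $(z,c)\in\mathcal A^2$. Its \emph{test sets} are
\[
S=\{x:\ z(x)\in I_1,\ z'(x)\in I_2,\ z'(x)-z(x)\in I_3,\ c'(x)-c(x)\in I_4\},
\]
where $z',c'\in\mathcal A$ and $I_1,\dots,I_4$ are intervals. Because of the rounding, there are $T^{O(d)}$ candidates and test sets.

Let $\bar z$ be $z$ clipped to $[0,\ell]$. Summing over the past exploration rounds $t'$ with $x_{t'}\in S$, put
\[
N=\sum1,\qquad Y=\sum Y_{t'}(\bar z(x_{t'})),\qquad X=\sum Y_{t'}(\bar z(x_{t'}))\,(p_{t'}-c(x_{t'})).
\]
The candidate \emph{survives} in the frame if, for every test set,
\begin{align}
\sqrt Y&\le\sqrt{\tau N}+2\sqrt\beta&&\text{when }I_1\subseteq(-\infty,\ell],\tag{T1}\\
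\sqrt Y&\ge\sqrt{\tau N}-2\sqrt\beta&&\text{when }I_1\subseteq[0,\infty),\tag{T2}\\
|X|&\le\sqrt{\beta\tau N}+3\beta&&\text{when }I_1\subseteq[0,\ell].\tag{T3}
\end{align}
A frame \emph{knows} $x$ if it has a survivor, and any two survivors differ at $x$ by at most $\eps/8$ in each coordinate.

\begin{algorithm}[h]
\caption{\textsc{Locate-and-Price}, round $t$}\label{alg:main}
\begin{enumerate}
\item If no frame knows $x_t$, play an exploration round.
\item Otherwise, take the first frame that knows $x_t$ and one of its survivors $(z,c)$. Round $c(x_t)-27$ and $c(x_t)+z(x_t)+27$ to the nearest multiples of $\eps$, obtaining $P_t$ and $Q_t$. Play the round with this frame's own copy of Algorithm~\ref{alg:price}, on input $(P_t,Q_t)$.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:loc}
Under Assumption~\ref{a1}, with probability at least $1-1/T$:
\begin{enumerate}
\item[(i)] the sum of $W_t$ over the exploration rounds is $\tO(d^2/\eps^2)$;
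\item[(ii)] in all other rounds, the base prices are accurate for offsets that depend only on the frame used.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof sketch]
A discretization of $(z^*,c^*)$ always survives. On the past rounds that satisfy \eqref{eq:cover}, every survivor has total squared error $\tO(d/\tau)$. Hence at most $\tO(d^2/(\tau\eps^2))$ such rounds are explored, and each has $W_t\lesssim\tau$. Low levels need many samples, but their samples are proportionally cheap. Appendix~\ref{app:loc} contains the full proofs for this section.
\end{proof}

\section{Pricing on a moving grid}\label{sec:price}

Suppose now that the base prices are accurate for fixed offsets. Let $K=128/\eps$, $m=\log_2K$, and $k_t=(Q_t-P_t)/\eps\le K$. To \emph{post $(i,j)$} means to post the prices $(P_t+i\eps,\,Q_t-j\eps)$. This is weakly budget balanced exactly when $i+j\le k_t$. The trade probability is within $2L\eps$ of
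\[
H(i,j)=\P(\xi^s\le o^s+i\eps,\ \xi^b\ge o^b-j\eps).
\]
By \eqref{eq:dec}, when $i+j=k_t$ the expected gain from trade is $U(i,j)+U'(i,j)+O(L\eps)$, where
\begin{equation}\label{eq:U}
U(i,j)=\eps\sum_{v=1}^jH(i,v),\qquad U'(i,j)=\eps\sum_{u=1}^iH(u,j).
\end{equation}
Under Assumption~\ref{a2}, $H(i,j)=F(i)G(j)$, where $F$ and $G$ are the nondecreasing marginals, defined on all integers.

Estimating one row $U(i,\cdot)$ takes about $K^2$ rounds, so estimating all rows would give regret $T^{3/4}$. We estimate only polylogarithmically many rows and reach the others through ratios of values of $F$. We describe the seller's side. The buyer's side is symmetric and is marked by primes.

\subsection{Building blocks: probes, anchors and tables}

\xhdr{Chains.} We arrange the \emph{nodes} $u\in[K]$ in a binary indexed tree \cite{Fen}. Let $\low(u)$ be the largest power of two dividing $u$, and let $\pi(u)=u-\low(u)$. The sequence $\chain(i)=(i,\pi(i),\pi(\pi(i)),\dots)$, stopped before $0$, has at most $m$ nodes, with distinct values of $\low$. The intervals $(\pi(u),u]$ for $u\in\chain(i)$ partition $(0,i]$, and $i-\pi(u)<2\low(u)$. At most $K/2^h$ nodes have $\low(u)=2^h$.

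\xhdr{Probes.} To \emph{probe $u$ against $j$}, we post $(u,j)$ or $(\pi(u),j)$ with equal probability. If the trade happens, we record the sign $+1$ in the first case and $-1$ in the second. Conditionally on a trade, the buyer's factor cancels. The sign therefore has mean close to
\[
y(u)=\frac{F(u)-F(\pi(u))}{F(u)+F(\pi(u))},
\]
whatever $j$ is. Let $N(u)$ and $\hat y(u)$ be the number and the average of the recorded signs. Put $\Lambda=\lceil C_0\log T\rceil$ and $\rad(u)=\sqrt{\Lambda/N(u)}$, with $\hat y(u)=0$ and $\rad(u)=\infty$ if $N(u)=0$.

\xhdr{Anchors.} Initially the \emph{anchors} are the powers of two. A node becomes an anchor, permanently, once $\hat y(u)-\rad(u)>1/m$. A node is \emph{open} if it is not an anchor and $N(u)<\Lambda K^2$. Let $a(i)$ be the first anchor in $\chain(i)$, and let $\pth(i)$ consist of the nodes before it. Let $\bar y(u)$ be $\hat y(u)+\rad(u)$ clipped to $[0,2/m]$. Our optimistic estimate of $F(i)/F(a(i))$ is
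\[
\bar R(i)=\prod_{u\in\pth(i)}\frac{1+\bar y(u)}{1-\bar y(u)} .
\]

\xhdr{Tables.} A \emph{cell} $(a,v)$ pairs a seller anchor $a$ with a buyer node $v$. We sample it by posting $(a,\tilde v)$, with $\tilde v$ a uniform integer in $(\pi(v),v]$. It is \emph{complete} after $\low(v)^2$ samples, and $\hat H(a,v)$ denotes their trade frequency. Each anchor needs at most $\sum_{h\le m}(K/2^h)4^h\le2K^2$ samples. We set
\[
\hat U(a,j)=\eps\sum_{v\in\chain(j)}\low(v)\hat H(a,v),\qquad \bar U(i,j)=\bar R(i)\,\hat U(a(i),j).
\]

\subsection{Optimism with random spreads}

\begin{algorithm}[h]
\caption{\textsc{Price}, on input $(P_t,Q_t)$}\label{alg:price}
\begin{enumerate}
\item \emph{Table round.} If a cell $(a,v)$ of either side with $a+v\le k_t$ is incomplete, sample it and end the round.
\item \emph{Scouting.} With probability $\eps$, draw a side and $u\in[K]$ uniformly. If $u<k_t$ and $u$ is open, probe $u$ against $k_t-u$ and end the round.
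\item Let $(i_t,j_t)$ maximize $\bar U(i,j)+\bar U'(i,j)$ over $i,j\ge1$ with $i+j=k_t$. Draw a side, say the seller's, and $h\in\{0,\dots,m\}$ uniformly. With probability $2^{-h}$, if $\pth(i_t)$ has an open node $u$ with $\low(u)=2^h$, probe $u$ against $j_t$. In all other cases post $(i_t,j_t)$.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:price}
Under Assumptions~\ref{a1} and~\ref{a2}, suppose that Algorithm~\ref{alg:price} is called in at most $T$ rounds, with base prices that are accurate for fixed offsets. Suppose also that the calls and their inputs are determined by the past and $x_t$. Then the algorithm is weakly budget balanced and has regret $\tO(\eps T+\eps^{-2})$. Its imbalance is $\tO(\eps^{-2})$ with probability at least $1-2/T$.
\end{proposition}

\begin{proof}[Proof sketch]
A monotone function has few multiplicative jumps at each scale, so there are few anchors, and scouting finds the relevant ones cheaply. Along a path, the errors of the ratios add up. A probe at scale $2^h$ costs $O(2^hL\eps)$ and has probability at most $2^{-h}$, so probing costs $O(L\eps)$ per round. A node at that scale is learned $2^h$ times more slowly, but there are $2^h$ times fewer such nodes. Each scale therefore contributes $\tO(K^2)$. The full proof is in Appendix~\ref{app:price}.
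\end{proof}

\section{The trade-off between imbalance and feedback}

\begin{theorem}\label{thm:upper}
Under Assumptions~\ref{a1} and~\ref{a2}, for every $B\in[1,\infty]$ there is a weakly budget balanced one-bit algorithm whose imbalance never exceeds $B$ and whose regret is
\[
R_T=\tO\Big((dT)^{2/3}+\frac{dT}{\sqrt B}\Big).
\]
The algorithm does not need to know $L$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:main}. Whether the base prices are accurate is determined before the prices are drawn. We may thus apply Proposition~\ref{prop:price} to each of the $O(n^3)$ copies, stopped just before the first inaccurate round. By Proposition~\ref{prop:loc}, there is no such round with probability at least $1-1/T$. The two propositions give $R_T\lesssim\eps T+d^2/\eps^2$.

Over the exploration rounds, $\exp\sum_t(Z_t-2W_t)$ is a supermartingale. So with probability at least $1-1/T$ these rounds contain at most $2\sum_tW_t+\log T$ trades. Each trade adds at most $1$ to the imbalance. Hence, with probability $1-\tO(1/T)$, the total imbalance is at most $\Gamma d^2/\eps^2$, where $\Gamma=C\log^CT\ge1$ does not depend on $L$.

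Let $\eps$ be the smallest power of two that is at least $\max\{(d^2/T)^{1/3},\,d\sqrt{2\Gamma/B}\}$. If $\eps>1/2$, a constant common price meets the bound. Otherwise $\Gamma d^2/\eps^2\le B/2\le B-1$. We add the rule that once the imbalance exceeds $B-1$, only equal prices are posted. This enforces the cap. The rule applies with probability $\tO(1/T)$, so it adds $\tO(1)$ to the regret. Substituting $\eps$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds for every $B\ge1$, already with a constant feature vector, $L=5$, and independent centered noise. Every weakly budget balanced one-bit algorithm with imbalance at most $B$ has worst-case regret
\[
R_T\ge c\,\big(T^{2/3}+T/\sqrt B\big).
\]
If $B\le cT^{2/3}$, the bound also holds for algorithms that may post $p_t>q_t$.
\end{theorem}

\begin{proof}[Proof sketch]
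We make the indistinguishability argument of \cite[Section 8]{CB} quantitative. Multiply the seller's c.d.f.\ by $e^{\pm h}$ and the buyer's demand by $e^{\mp h}$, where $h$ has slope $\eta$. Equal prices cannot distinguish the two signs, and a unit of imbalance reveals $O(\eta^2)$ information. A wrong guess of the sign costs $\Omega(\eta)$ per round. See Appendix~\ref{app:lower}.
\end{proof}

\section{Profit and correlated noise}

The \emph{profit regret} is defined as $R_T$, with $(q-p)$ in place of $(b_t-s_t)$ in $\egft_t$.

\begin{theorem}\label{thm:ext}
There are weakly budget balanced one-bit algorithms with the following guarantees.
\begin{enumerate}
\item[(a)] Under Assumptions~\ref{a1} and~\ref{a2}, the profit regret is $\tO((dT)^{2/3})$.
\item[(b)] Under Assumption~\ref{a1} alone, $R_T=\tO(T^{3/4}+(dT)^{2/3})$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:ext}. The exponent $3/4$ in (b) is optimal. Indeed, \cite{CJLZ} prove an $\Omega(T^{3/4})$ lower bound for i.i.d.\ correlated valuations with bounded density, which holds without features, with two bits, and under global budget balance.

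\begin{remark}
We do not claim that the dependence on $d$ is optimal, and we have not optimized the logarithmic factors. Algorithm~\ref{alg:price} takes polynomial time, but Algorithm~\ref{alg:main} finds survivors by exhaustive search. Whether Proposition~\ref{prop:loc} can be achieved in time polynomial in $d$ and $T$ is open.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{APS} Y.~Abbasi-Yadkori, D.~P\'al, C.~Szepesv\'ari. Improved algorithms for linear stochastic bandits. NeurIPS, 2011.
\bibitem{BCCF} M.~Bernasconi, M.~Castiglioni, A.~Celli, F.~Fusco. No-regret learning in bilateral trade via global budget balance. STOC, 2024.
\bibitem{CB} N.~Cesa-Bianchi, T.~Cesari, R.~Colomboni, F.~Fusco, S.~Leonardi. Bilateral trade: A regret minimization perspective. \emph{Math.\ Oper.\ Res.}, 2024. arXiv:2109.12974.
\bibitem{CJLZ} H.~Chen, Y.~Jin, P.~Lu, C.~Zhang. Tight regret bounds for fixed-price bilateral trade. ICALP, 2026. arXiv:2504.04349.
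\bibitem{CBC} E.~Coccia, M.~Bernasconi, A.~Celli. Nonparametric contextual online bilateral trade. ICLR, 2026.
\bibitem{C1} R.~Cosson, F.~Fusco, A.~Gupta, S.~Leonardi, R.~Paes Leme, M.~Russo. Contextual online bilateral trade. arXiv:2602.12903.
\bibitem{C2} R.~Cosson, F.~Fusco, A.~Gupta, S.~Leonardi, R.~Paes Leme, M.~Russo. Contextual search and bilateral trade with a trace-square-root potential. arXiv:2611.09615.
\bibitem{Fen} P.~Fenwick. A new data structure for cumulative frequency tables. \emph{Softw.\ Pract.\ Exper.}, 1994.
\bibitem{Fre} D.~Freedman. On tail probabilities for martingales. \emph{Ann.\ Probab.}, 1975.
\bibitem{G} S.~Gaucher, M.~Bernasconi, M.~Castiglioni, A.~Celli, V.~Perchet. Feature-based online bilateral trade. ICLR, 2025. Results are quoted from arXiv:2405.18183.
\bibitem{HKRR} \'U.~H\'ebert-Johnson, M.~Kim, O.~Reingold, G.~Rothblum. Multicalibration: Calibration for the (computationally-identifiable) masses. ICML, 2018.
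\bibitem{LCM} A.~Lunghi, M.~Castiglioni, A.~Marchesi. Better regret rates in bilateral trade via sublinear budget violation. arXiv:2507.11419.
\bibitem{MS} R.~Myerson, M.~Satterthwaite. Efficient mechanisms for bilateral trading. \emph{J.\ Econ.\ Theory}, 1983.
\bibitem{Pow} J.~Powell. Censored regression quantiles. \emph{J.\ Econometrics}, 1986.
\bibitem{RV} D.~Russo, B.~Van Roy. Eluder dimension and the sample complexity of optimistic exploration. NeurIPS, 2013.
\end{thebibliography}

\appendix

\section{Proofs of Section~\ref{sec:loc}}\label{app:loc}

\subsection{Proof of Lemma~\ref{lem:frame}}

Let $\Delta_t=x_t^\top(\theta^b-\theta^s)$ and $W(y)=\E[(y+\xi^b-\xi^s)^+]$, so that $W_t=W(\Delta_t)$. Define
\[
\nu_y(u)=\frac1{2n\ell}\int_0^\ell\P(\xi^s\le u\le y-r+\xi^b)\,dr,\qquad
\Phi(y)=\int\nu_y(u)\,du=\frac1{2n\ell}\int_0^\ell W(y-r)\,dr .
\]
At spread $z_t$, a trade occurs exactly when $s_t\le p_t\le b_t-z_t$, and this interval lies in $[0,1]$. Substituting $p_t=x_t^\top\theta^s+u$ gives, for bounded $g$ and $z\in[0,\ell]$,
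\begin{equation}\label{eq:nu}
\E_t[Y_t(z)g(p_t)]=\int g(x_t^\top\theta^s+u)\,\nu_{\Delta_t-z}(u)\,du .
\end{equation}
The function $\Phi$ is nondecreasing and $1$-Lipschitz, with $\Phi(-3)=0$ and $\Phi(5)\ge1/(2n)\ge\tau$. Choose $y_0\in[-3,5]$ with $\Phi(y_0)=\tau$. Set $\phi(r)=\Phi(y_0+r)$ and $\bar u=\tau^{-1}\int u\,\nu_{y_0}(u)\,du$. For $y\le5$ the function $\nu_y$ is supported in $[-1,7]$, so $\bar u\in[-1,7]$.

Taking $g=1$ in \eqref{eq:nu} gives the first part of \eqref{eq:mom}. For the second, take $g(p)=p-c$. Replacing $\nu_{\Delta_t-z}$ by $\nu_{y_0}$ turns the integral into $\tau(c^*(x_t)-c)$. The integrand is at most $20$ in absolute value on both supports. Since $\nu_y(u)$ is monotone in $y$, we have $\int|\nu_y-\nu_{y_0}|=|\Phi(y)-\tau|$, and the bound follows.

We next use an elementary inequality: if $\zeta\le D$ and $0\le r\le D$, then $(\zeta-r)^+\le(1-r/D)\zeta^+$. With $D=9$ it gives $\Phi(y-r)\le(1-r/9)\Phi(y)$ for $y\le6$ and $r\in[0,1]$. Apply this at $y=y_0$ and at $y=y_0+r$. Together with monotonicity, this proves \eqref{eq:growth}.

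Finally, suppose $W_t\ge2/T$, and let $A_\ell=\ell^{-1}\int_0^\ell W(\Delta_t-r)\,dr$. Since $W$ is $1$-Lipschitz, $A_{2^{-n}}\ge3W_t/4$. The elementary inequality with $D=1$ and $\zeta=b_t-s_t$ gives $A_1\le W_t/2$. So some scale $\ell$ has $A_\ell-A_{2\ell}\ge W_t/(4n)$. For this scale, $\Phi(\Delta_t)\le W_t/(2n)$, and therefore
\[
\Phi(\Delta_t)-\Phi(\Delta_t-\ell)=\frac{A_\ell-A_{2\ell}}n\ge\frac{W_t}{4n^2}\ge10\rho\,\Phi(\Delta_t).
\]
Choose $\tau=(1-\rho)^k/(2n)$ between $(1-4\rho)\Phi(\Delta_t)$ and $(1-3\rho)\Phi(\Delta_t)$. Then $\tau\ge W_t/(5n^2)\ge1/(3n^2T)$, so $(\ell,\tau)$ is a frame. As $\phi(z^*(x_t)-z)=\Phi(\Delta_t-z)$, it satisfies \eqref{eq:cover}. \qed

\subsection{Proof of Proposition~\ref{prop:loc}}

\xhdr{Concentration.} Let $M$ and $\bar X$ be the sums of the conditional means of the terms of $Y$ and $X$. Each term is bounded by $13$, and its conditional variance is at most $169$ times the corresponding term of $M$.

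Freedman's inequality \cite{Fre} states that a martingale with increments bounded by $b$ reaches $a$, while its total conditional variance is at most $v$, with probability at most $\exp(-a^2/(2v+2ab/3))$. We apply it with dyadic bounds on $M$ and take a union bound over the $T^{O(d)}$ frames, candidates and test sets. With probability at least $1-1/T$, at all times, both $|Y-M|$ and $|X-\bar X|$ are at most $C(\sqrt{Md\log T}+d\log T)$. For $C_0$ large, this implies
\begin{equation}\label{eq:conc}
|\sqrt Y-\sqrt M|\le\sqrt\beta,\qquad|X-\bar X|\le\sqrt{\beta M}+\beta .
\end{equation}
We work on this event.

\xhdr{Accuracy of the base prices.} Fix a frame. The coefficient vectors of $z^*$ and $c^*$ have norm at most $8$, so there are $z^\circ,c^\circ\in\mathcal A$ uniformly within $\kappa$ of them. Replacing $(z^*,c^*)$ by $(z^\circ,c^\circ)$ in \eqref{eq:mom} changes each bound by at most $21\kappa$, hence by at most $1$ over all rounds.

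The candidate $(z^\circ,c^\circ)$ always survives. In (T1) we have $\bar z\ge z^\circ$, so $M\le\tau N+1$. In (T2) we have $\bar z\le z^\circ$, so $M\ge\tau N-1$. In (T3) we have $\bar z=z^\circ$, so $M\le\tau N+1$ and $|\bar X|\le1$. In each case \eqref{eq:conc} shows that the test is passed.

If the frame knows $x_t$, every survivor is therefore within $\eps/8+\kappa\le\eps/6$ of $(z^*,c^*)$ at $x_t$. Since $c^*(x)+z^*(x)=x^\top\theta^b+\bar u-y_0$, the first two conditions of \eqref{eq:acc} hold with $o^s=\bar u-27$ and $o^b=\bar u-y_0+27$. The others follow from $|z|,|c|\le12$. This proves (ii).

\xhdr{Errors of survivors.} Call $x$ \emph{regular} for the frame if
\[
\phi(z^\circ(x))\ge(1+\rho)\tau\quad\text{and}\quad\phi(z^\circ(x)-\ell)\le(1-\rho)\tau .
\]
This restricts $z^\circ(x)$ to a subinterval of $(0,\ell)$. Since $\kappa\le\rho\tau$, condition \eqref{eq:cover} implies that $x_t$ is regular.

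\begin{lemma}\label{lem:few}
Let $(z,c)$ be a survivor and $r\in(0,1]$. At most $C\beta/(\tau\rho^2r^2)$ past exploration rounds have a regular feature vector at which $\max\{|z-z^\circ|,|c-c^\circ|\}>r$.
\end{lemma}

\begin{proof}
Let $\lambda=\rho r$. We cover these vectors by four sets of regular vectors. By monotonicity of $\phi$, each is a test set with $(z',c')=(z^\circ,c^\circ)$.

On the first set, $\phi(z^\circ-z)\ge(1+\lambda)\tau$. Then $z<z^\circ<\ell$, so (T1) applies. We also have $\phi(z^\circ-\bar z)\ge(1+\lambda)\tau$: this is immediate if $z\ge0$, and follows from regularity if $z<0$. Thus $M\ge(1+\lambda)\tau N-1$. By (T1) and \eqref{eq:conc}, $\sqrt{(1+\lambda)\tau N}\le\sqrt{\tau N}+4\sqrt\beta$. Hence $N\le C\beta/(\tau\lambda^2)$.

On the second set, $\phi(z^\circ-z)\le(1-\lambda)\tau$. Then $z>z^\circ>0$, and in the same way $M\le(1-\lambda)\tau N+1$. Test (T2) gives the same bound on $N$.

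At every other regular vector, $|\phi(z^\circ-z)-\tau|<\lambda\tau$. Regularity then forces $z\in(0,\ell)$, and \eqref{eq:growth} gives $|z-z^\circ|<9\lambda\le r$. Among these vectors, the third set has $c^\circ-c>r$ and the fourth has $c^\circ-c<-r$. On either set, \eqref{eq:mom} gives
\[
|\bar X|\ge(r-20\lambda)\tau N-1\ge r\tau N/2-1,\qquad M\le2\tau N+1 .
\]
By (T3) and \eqref{eq:conc}, $r\tau N\le C(\sqrt{\beta\tau N}+\beta)$. Hence $N\le C\beta/(\tau r^2)$.
\end{proof}

\xhdr{Counting exploration rounds.} Let $\mathcal T$ be the set of exploration rounds with $x_t$ regular for the frame. Put $V_t=I+\sum_{t'\in\mathcal T,\,t'<t}\tilde x_{t'}\tilde x_{t'}^\top$.

For $t\in\mathcal T$ the frame does not know $x_t$. So some survivor differs from $(z^\circ,c^\circ)$ at $x_t$ by more than $\eps/16$ in one coordinate. Let $w$ be the difference of the two net vectors for that coordinate. Then $\|w\|\le16$ and $|w^\top\tilde x_t|\ge\eps/20$. Summing Lemma~\ref{lem:few} over $r=1,2^{-1},\dots,2^{-n}$ gives
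\[
\|w\|_{V_t}^2\le D:=Cn\beta/(\tau\rho^2).
\]
By Cauchy--Schwarz, $\|\tilde x_t\|^2_{V_t^{-1}}\ge\eps^2/(400D)$. The elliptical potential lemma \cite[Lemma 11]{APS} states that
\[
\sum_{t\in\mathcal T}\min\{1,\|\tilde x_t\|^2_{V_t^{-1}}\}\le2\log\det V_{T+1}\le2(d+1)\log(1+2T).
\]
Therefore $|\mathcal T|\lesssim d^2/(\tau\eps^2)$.

Rounds with $W_t<2/T$ contribute at most $2$ to the sum in (i). By \eqref{eq:cover}, every other exploration round belongs to the set $\mathcal T$ of a frame with $W_t\le5n^2\tau$. Summing over the $O(n^3)$ frames proves (i). \qed

\section{Proof of Proposition~\ref{prop:price}}\label{app:price}

Every posted pair has $i+j\le k_t$, so the algorithm is weakly budget balanced. Let $F_t,G_t,H_t$ be the actual acceptance and trade probabilities at round $t$. By \eqref{eq:acc},
\begin{equation}\label{eq:sand}
F(u-1)\le F_t(u)\le F(u+1),\qquad|F_t-F|\le L\eps,\qquad|H_t-H|\le2L\eps .
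\end{equation}
To justify \eqref{eq:U}, note that the integrands in \eqref{eq:dec} are monotone and take values in $[0,1]$. Each Riemann sum thus has error at most $\eps$, and replacing $H_t$ by $H$ costs at most $256L\eps$.

Given that a probe of $u$ produces a trade, the sign has mean
\[
y_t(u)=\frac{F_t(u)-F_t(\pi(u))}{F_t(u)+F_t(\pi(u))}.
\]
For positive denominators,
\[
\frac{f}{e+f}-\frac{f'}{e'+f'}=\frac{(f-f')e'+(e'-e)f'}{(e+f)(e'+f')} .
\]
Together with \eqref{eq:sand}, this gives
\begin{equation}\label{eq:bias}
|y_t(u)-y(u)|\le2L\eps/F(u)\qquad\text{whenever }F(u)>0 .
\end{equation}

Let $\mathcal G$ be the event that the following hold on both sides and at all times.
\begin{itemize}
\item Each $\hat y(u)$ is within $\rad(u)$ of the average of $y_t(u)$ over its recorded signs.
\item For each complete cell, $\hat H(a,v)$ is within $\sqrt\Lambda/\low(v)$ of the average conditional mean of its samples.
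\item No trade occurs at prices whose trade probability is below $T^{-2}$.
\end{itemize}
The Azuma--Hoeffding inequality and a union bound give $\P(\mathcal G)\ge1-2/T$. On $\mathcal G$, outside table rounds, for every anchor $a$ and $j\le k_t-a$,
\begin{equation}\label{eq:table}
|\hat U(a,j)-U(a,j)|\le\eps m\sqrt\Lambda+256L\eps\lesssim\eps .
\end{equation}

\subsection{Anchors and ratios}

Call $u$ \emph{steep} if $F(u)\ge8mL\eps$ and $y(u)>2/m$.

\begin{lemma}\label{lem:anchors}
There are $O(\log^3T)$ steep nodes. On $\mathcal G$ there are $O(\log^3T)$ anchors, and every steep node with $N(u)\ge8m^2\Lambda$ is an anchor.
\end{lemma}

\begin{proof}
A steep node satisfies
\begin{equation}\label{eq:jump}
F(u+1)\ge T^{-2},\qquad F(\pi(u)-1)\le(1-1/m)F(u+1).
\end{equation}
On $\mathcal G$, so does every anchor other than the $m+1$ initial ones. Indeed, such a node has a recorded sign with $y_t(u)>1/m$ and $F_t(u)\ge T^{-2}$, and we apply \eqref{eq:sand}.

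Fix $h$, and split the nodes $u=(2k+1)2^h$ by the parity of $k$. Within each class, the intervals $[\pi(u)-1,u+1]$ have disjoint interiors. Since $F$ is monotone and at most $1$, at most $1+2m\log T$ nodes of a class satisfy \eqref{eq:jump}. Summing over $h$ gives both counts.

If $u$ is steep and $N(u)\ge8m^2\Lambda$, then \eqref{eq:bias} gives
\[
\hat y(u)-\rad(u)>\frac2m-\frac1{4m}-\frac2{\sqrt8\,m}>\frac1m .\qedhere
\]
\end{proof}

Call a steep node \emph{hidden} if it is not an anchor and $N(u)<8m^2\Lambda$. Hidden nodes are open, and on $\mathcal G$ every steep non-anchor is hidden. At the start of round $t$, define
\begin{align*}
D_t&=\sum_{\substack{u<k_t\\ \text{hidden, seller}}}H(u,k_t-u)+\sum_{\substack{v<k_t\\ \text{hidden, buyer}}}H(k_t-v,v),\\
w_t(i,j)&=\sum_{u\in\pth(i)}H(u,j)\min\{1,\rad(u)\}.
\end{align*}

\begin{lemma}\label{lem:ratio}
We have $1\le\bar R(i)\le e^6$. On $\mathcal G$, for all $i,j\ge1$ with $i+j\le k_t$,
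\[
-C(mL\eps+D_t)\le\bar R(i)H(a(i),j)-H(i,j)\le C\big(mL\eps+D_t+w_t(i,j)\big).
\]
\end{lemma}

\begin{proof}
Let $\psi(y)=\log\frac{1+y}{1-y}$. Since $m\ge7$, we have $\psi'\le3$ and $\psi\le6/m$ on $[0,2/m]$. This bounds $\bar R(i)$. It also shows that the difference in the statement is at most $e^6H(i,j)$ in absolute value. So the lemma holds if $F(i)<8e^6mL\eps$.

Otherwise, walk along $\pth(i)$ until the first steep node, if there is one. A node with $F(u)\ge8mL\eps$ that is not steep has $F(\pi(u))\ge e^{-6/m}F(u)$. By induction, every node visited has $F(u)\ge e^{-6}F(i)\ge8mL\eps$.

If we meet a steep node $u$, it is hidden. Since $j\le k_t-u$, we get $H(i,j)\le e^6H(u,k_t-u)\le e^6D_t$, and the lemma holds.

If we do not, then $y(u)\in[0,2/m]$ throughout the path, and
\[
F(i)/F(a(i))=\exp\sum_{u\in\pth(i)}\psi(y(u)).
\]
Put $\delta=2e^6L\eps/F(i)$. By \eqref{eq:bias},
\[
-\delta\le\bar y(u)-y(u)\le\delta+2\min\{1,\rad(u)\}.
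\]
The map $(y_u)\mapsto\exp\sum_u\psi(y_u)$ has partial derivatives in $[0,3e^6]$ on the relevant cube. Hence
\[
-Cm\delta\le\bar R(i)-\frac{F(i)}{F(a(i))}\le Cm\delta+C\sum_{u\in\pth(i)}\min\{1,\rad(u)\}.
\]
Multiply by $H(a(i),j)$, which is at most $F(i)$ and at most $H(u,j)$ for each $u\in\pth(i)$.
\end{proof}

\subsection{Regret analysis}

For fixed $j$ and all $i$, $U(i,j)$ equals $H(i,j)$ times $\eps\sum_{v\le j}G(v)/G(j)$, a factor in $[0,128]$. (Both vanish if $G(j)=0$.) By \eqref{eq:table}, the bounds of Lemma~\ref{lem:ratio} therefore also hold for $\bar U(i,j)-U(i,j)$, up to $\tO(\eps)$. The same is true on the buyer's side. Compare $(i_t,j_t)$ with a grid price within $\eps$ of the optimal price. On $\mathcal G$, the regret of $(i_t,j_t)$ is
\[
\lesssim\ \eps+D_t+w_t(i_t,j_t)+w'_t(i_t,j_t).
\]

The other sources of regret are small. On $\mathcal G$ there are $\tO(K^2)$ table rounds, by Lemma~\ref{lem:anchors}. Scouting costs at most $\eps$ per round in expectation. A probe in Step~3 moves one price by at most $2^{h+1}\eps$ and, given $h$, has probability at most $2^{-h}$. It thus costs at most $2L\eps$ per round in expectation. The complement of $\mathcal G$ contributes $O(1)$.

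It remains to bound the expected sums of $D_t$ and $w_t$ over the non-table rounds. We do this without conditioning on $\mathcal G$. Replacing $H$ by $H_t$ in these sums costs $\tO(\eps T)$.

\xhdr{Hidden nodes.} If a seller node $u<k_t$ is hidden, scouting increases $N(u)$ with probability at least $\frac{\eps}{4K}H_t(u,k_t-u)$. This can happen at most $8m^2\Lambda$ times while $u$ is hidden. So $u$ contributes at most $32m^2\Lambda K/\eps$ in expectation. There are $O(\log^3T)$ steep nodes on each side, whence $\E\sum_tD_t\lesssim\eps T+K^2$.

\xhdr{Widths.} A node of $\pth(i_t)$ that is not open has $\rad(u)\le1/K\le\eps$. If $u\in\pth(i_t)$ is open and $\low(u)=2^h$, then $N(u)$ increases with probability at least
\[
\frac{H_t(u,j_t)}{8(m+1)2^h}.
\]
Here we used that Step~3 is reached with probability at least $1/2$. The expected contribution of $u$ while it is open is thus at most
\[
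8(m+1)2^h\sum_{N=0}^{\Lambda K^2-1}\min\{1,\sqrt{\Lambda/N}\}\lesssim2^hK .
\]
There are at most $K/2^h$ such nodes for each $h$. Hence $\E\sum_tw_t(i_t,j_t)\lesssim\eps T+K^2$, and likewise for $w_t'$. This proves the regret bound.

\xhdr{Imbalance.} On $\mathcal G$, table rounds contribute $\tO(K^2)$. A probe of $u$ has spread at most $2\eps\low(u)$. Every trade in such a probe increases $N(u)$, which never exceeds $\Lambda K^2$. The probes of one side therefore contribute at most
\[
2\eps\Lambda K^2\sum_u\low(u)\le256(m+1)\Lambda K^2 .
\]
All other rounds post equal prices. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\xhdr{The instances.} Let $F$ be the c.d.f.\ on $[0,1]$ with density $0.01+4.95\,\ind{p\in[0,0.1]\cup[0.6,0.7]}$, and let $D(q)=F(1-q)$. For $0<\eta\le1/200$, put $h(p)=\eta\,(0.1-|p-1/2|)^+$. In instance $\pm$, the valuations are independent with
\[
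\P(s\le p)=F(p)e^{\pm h(p)},\qquad\P(b\ge q)=D(q)e^{\mp h(q)} .
\]
Differentiating shows that these are distributions with densities in $[1/250,5]$. They fit the model with $x_t$ a fixed unit vector and centered noise. The trade probability is
\[
H_\pm(p,q)=F(p)D(q)e^{\pm(h(p)-h(q))}.
\]

\xhdr{Optimal prices.} Let $g_\pm(p)$ be the expected gain from trade at the common price $p$. Let $g$ be the same function for $\eta=0$, and let $g^*=\max g$. By symmetry, $g(p)=g(1-p)$ and $g_-(p)=g_+(1-p)$.

Removing the uniform component of the two densities changes the joint law by at most $0.02$ in total variation. After this removal, the gain is $0.3$ at $p=0.2$ and $0.225$ on $[0.4,0.6]$. Hence $g^*\ge0.28$, while $g\le0.245$ on $[0.4,0.6]$. In particular, $g$ has a maximizer $p_1>0.6$, and $D(p_1)\ge g^*\ge0.28$.

By \eqref{eq:dec}, $g_+\le g$ on $[0,0.4]$, and $g_+\le e^{\eta/10}g<g^*$ on $[0.4,0.6]$. On the other hand,
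\[
g_+(p_1)=g^*+D(p_1)\int_{0.4}^{0.6}F(u)(e^{h(u)}-1)\,du\ge g^*+\eta/1000 .
\]
Call a seller's price \emph{wrong} if it is at most $1/2$ in instance $+$, or at least $1/2$ in instance $-$. A wrong common price has regret at least $\eta/1000$.

For $p\le q$, raising the buyer's price from $p$ to $q$ loses
\[
\E[(b-s)\ind{s\le p\le b<q}]\ge\P(s\le p)\,(q-p)^2/500 .
\]
So the regret $r_\pm$ of a pair $p\le q$ satisfies
\begin{equation}\label{eq:r}
r_\pm(p,q)\ge\frac\eta{1000}\ind{p\text{ wrong}}+\frac{(q-p)^2H_\pm(p,q)}{500}.
\end{equation}

\xhdr{Information.} The probabilities $H_+$ and $H_-$ differ only if one of the prices lies in $(0.4,0.6)$. In that case both are at most $0.6$. Since $|h(p)-h(q)|\le\eta|q-p|$, the divergence between the two feedback bits is at most
\[
\frac{(H_+-H_-)^2}{H_-(1-H_-)}\le11\eta^2(q-p)^2H_+(p,q).
\]
Let $R_\pm$ be the regrets of the algorithm. By the chain rule, the divergence between the laws of the whole interaction is at most $11\eta^2B$. For a weakly budget balanced algorithm, \eqref{eq:r} shows that it is also at most $5500\eta^2R_+$.

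\xhdr{Conclusion.} Put $A=\min\{B,T^{2/3}\}$ and $\eta=1/(200\sqrt A)$. If $B\ge T^{2/3}$ and $R_+\ge T^{2/3}$, we are done. Otherwise the divergence is at most $0.14$. By Pinsker's inequality,
\[
\P_+(p_t\text{ wrong})+\P_-(p_t\text{ wrong})\ge1/2\qquad\text{for every }t.
\]
Then \eqref{eq:r} gives $R_++R_-\ge\eta T/2000=\Omega(T/\sqrt A)$, which is the first claim.

Now allow $p>q$, and let $B\le T^{2/3}$. The divergence bound $11\eta^2B$ is unchanged. If $H_\pm(p,q)<1/4$, the regret of the pair is at least $0.03\ge\eta/1000$. Otherwise, by the Lipschitz property, its gain from trade is at most
\[
g_\pm(p)+5(p-q)\le g_\pm(p)+20(p-q)H_\pm(p,q).
\]
So every pair satisfies $r_\pm\ge\frac\eta{1000}\ind{p\text{ wrong}}-20|q-p|H_\pm$. It follows that $R_++R_-\ge\eta T/2000-40B$. For $B\le cT^{2/3}$ with $c$ small, this is $\Omega(T/\sqrt B)$. \qed

\section{Proof of Theorem~\ref{thm:ext}}\label{app:ext}

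In both parts we keep Algorithm~\ref{alg:main}, modify Algorithm~\ref{alg:price}, and combine the two as in the proof of Theorem~\ref{thm:upper}. We round $\eps$ up to a power of two. The bounds are trivial if $\eps>1/2$.

\xhdr{(a) Profit.} The optimal expected profit is at most $W_t$, and our profit is never negative. So Proposition~\ref{prop:loc} still bounds the cost of exploration.

Let the cells now be the pairs $(a,a')$ of a seller anchor and a buyer anchor. Each is sampled $K^2$ times by posting $(a,a')$, subject to $a+a'\le k_t$ as before. The trade frequency $\hat H(a,a')$ is then within $\tO(\eps)$ of $H(a,a')$, and there are $\tO(K^2)$ table rounds. In Step~3, maximize
\[
\eps(k_t-i-j)\,\bar R(i)\bar R'(j)\,\hat H(a(i),a'(j))\qquad\text{over } i,j\ge1,\ i+j\le k_t .
\]
Writing $a=a(i)$ and $a'=a'(j)$, we have
\[
\bar R(i)\bar R'(j)H(a,a')-H(i,j)=\bar R'(j)\big[\bar R(i)H(a,a')-H(i,a')\big]+\big[\bar R'(j)H(i,a')-H(i,j)\big].
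\]
Lemma~\ref{lem:ratio} bounds the first bracket, with $w_t(i,a')\le w_t(i,j)$. Its version for the buyer bounds the second. The spread $\eps(k_t-i-j)$ is at most $128$, and the expected profit is $(L+1)$-Lipschitz in each price on $\{p\le q\}$. Hence the chosen pair again has regret $\lesssim\eps+D_t+w_t+w'_t$. The rest of the regret analysis in Appendix~\ref{app:price} applies unchanged. The total is $\tO(\eps T+d^2/\eps^2)$, and we take $\eps=(d^2/T)^{1/3}$.

\xhdr{(b) Correlated noise.} Declare every node an anchor from the start. All paths are then empty, no probe is made, and $\bar U=\hat U$. Proposition~\ref{prop:loc} and the estimates \eqref{eq:U} and \eqref{eq:table} do not use independence. So on $\mathcal G$ each non-table round has regret $\tO(\eps)$. Each frame has at most $2K\cdot2K^2$ table rounds. The total regret is $\tO(\eps T+\eps^{-3}+d^2/\eps^2)$, and we take $\eps=\max\{T^{-1/4},(d^2/T)^{1/3}\}$. \qed

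\end{document}
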